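\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\def\kk{{\mathbf k}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\tuD{{\textup D}}
\def\sfE{{\mathsf E}}
\def\cD{{\mathcal D}}
\def\mre{{\mathrm e}}
\def\eps{\varepsilon}
\newcommand{\lotimes}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\title[Growth of twisted $3$-Calabi--Yau algebras]
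{Noetherian graded twisted $3$-Calabi--Yau algebras have cubic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graded twisted Calabi--Yau algebras of dimension three are the quiver versions of three dimensional Artin--Schelter regular algebras. They include the quiver Heisenberg algebras of non-Dynkin type and the $3$-preprojective algebras of $2$-representation infinite algebras. We prove that every noetherian one has Gelfand--Kirillov dimension three. No assumption is made on the base field, the quiver, the degrees of the arrows or the Nakayama automorphism. This proves a conjecture of Gaddis and Rogalski for noetherian algebras of dimension three.

Consequently, all these algebras are graded Auslander regular and Cohen--Macaulay. The known numerical constraints on the Hilbert series do allow Gelfand--Kirillov dimension five, as we show by an example. The proof rests on Castelnuovo type estimates, obtained from Harder--Narasimhan filtrations of projective resolutions.
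\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

Regular algebras were introduced by Artin and Schelter \cite{AS} as noncommutative counterparts of polynomial algebras. In dimension three they are well understood, thanks to Artin--Tate--Van den Bergh \cite{ATV1,ATV2} and Stephenson \cite{Stephenson}. They grow like the polynomial algebra in three variables, and the growth of a module is determined by its grade. Their module theory is built on these two facts.

These algebras are connected graded. If several vertices are allowed, one arrives at graded twisted Calabi--Yau algebras, which occur throughout representation theory. The preprojective algebra of a non-Dynkin quiver is an example of dimension two. The quiver Heisenberg algebra of such a quiver, introduced by Herschend and Minamoto \cite{HM}, is an example of dimension three. So is the $3$-preprojective algebra of any $2$-representation infinite algebra \cite{HIO,Keller}.

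Herschend and Minamoto regard their algebra as the quiver version of the Heisenberg algebra, and they suggest studying quiver versions of other regular algebras. A basic difficulty is that, for a general quiver, even the two facts above were not available. In this paper we establish both for all noetherian algebras of dimension three.

\subsection{Twisted Calabi--Yau algebras and their growth}

By a \emph{graded algebra} we mean a nonzero algebra $A=\bigoplus_{n\geq 0}A_n$ over a field $\kk$ such that every $A_n$ is finite dimensional. We do not assume that $A_0$ is semisimple.

\begin{definition}
A graded algebra $A$ is \emph{twisted $n$-Calabi--Yau} if it has a finite resolution by finitely generated graded projective $A^{\mre}$-modules, $\Ext^i_{A^{\mre}}(A,A^{\mre})=0$ for $i\neq n$, and $U:=\Ext^n_{A^{\mre}}(A,A^{\mre})$ is an invertible graded bimodule.
\end{definition}

By Reyes--Rogalski \cite{RR1,RR2}, these algebras are Artin--Schelter regular in a generalized sense, and they have either exponential growth or finite Gelfand--Kirillov dimension. A noetherian one belongs to the second class by Stephenson--Zhang \cite{SZ}. Gaddis and Rogalski \cite[Section 1]{GR} conjectured that a graded twisted $n$-Calabi--Yau algebra $\kk Q/I$ of finite GK dimension has GK dimension $n$.

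\subsection{Related algebras and preceding results}

For $n=3$ the conjecture holds in the connected case \cite{AS,Stephenson}. For quivers, the closest earlier result is \cite[Theorem 1.3(3)]{RR2}. It says that if $A$ is indecomposable, all arrows have degree one, the adjacency matrix is normal and $3\leq\GK A<\infty$, then $\GK A=3$. The classification on two and three vertices in \cite{GR} takes $\GK A=3$ as a hypothesis. Further restrictions on the Hilbert series were found by Kaygun \cite{Kaygun}.

Being noetherian and looking like a surface does not by itself force cubic growth. Artin and Van den Bergh \cite{AV} found noetherian twisted homogeneous coordinate rings of smooth projective surfaces whose GK dimension is five.

\subsection{Our results $1/2$: growth and the Cohen--Macaulay property}

Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a noetherian graded twisted $3$-Calabi--Yau algebra over an arbitrary field. Then $\GK A=3$.
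\end{theorem}

The proof also determines the growth of modules. Let $j(M):=\min\{i\mid \Ext^i_A(M,A)\neq0\}$ be the grade of $M$.

\begin{corollary}\label{CM}
Let $A$ be as in Theorem \ref{main} and let $M\neq 0$ be a finitely generated graded left or right module. Then the following assertions hold.
\begin{enumerate}[(1)]
\item $j(M)+\GK M=3$.
\item Every nonzero graded submodule of $\Ext^i_A(M,A)$ has grade at least $i$.
\end{enumerate}
Thus $A$ is graded Cohen--Macaulay and graded Auslander regular.
\end{corollary}

For connected algebras this goes back to \cite{ATV2,Levasseur}.

Next we translate the theorem into higher Auslander--Reiten theory. The Coxeter matrix of an extended Dynkin quiver has roots of unity as eigenvalues, and its largest Jordan block has size two. The two dimensional counterpart reads as follows.

\begin{corollary}\label{Coxeter}
Let $B$ be a $2$-representation infinite algebra over a perfect field, and assume that its $3$-preprojective algebra is noetherian. Then the eigenvalues of the Coxeter matrix of $B$ are roots of unity, and its largest Jordan block has size exactly three.
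\end{corollary}

\subsection{Our results $2/2$: estimates for cyclic modules}

Let $A$ be as in Theorem \ref{main} and put $d:=\GK A$. For a finitely generated graded module $M$ with Hilbert series $H_M(t)=\sum_n(\dim M_n)t^n$, we expand
\begin{equation}\label{Z}
Z_M(\eps):=\eps^dH_M(e^{-\eps})=c_0(M)+c_1(M)\eps+c_2(M)\eps^2+\cdots.
\end{equation}
If $M\neq 0$, the first nonzero coefficient has index $d-\GK M$ and is positive. We call $\rk M:=c_0(M)$ the \emph{rank} of $M$. We say that $M$ is \emph{torsion} if $c_0(M)=0$, and \emph{negligible} if $c_0(M)=c_1(M)=0$.

The next theorem is our main tool.

\begin{theorem}\label{estimates}
Assume that $A$ is indecomposable as an algebra, and fix $\beta\geq0$. There is a constant $C$ with the following property. Let $I$ be a graded left ideal such that $Y=A/I$ is torsion, has $c_1(Y)=\beta$, and has no nonzero finite dimensional submodule. Put $c:=1+|c_2(Y)|$. Then the following assertions hold.
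\begin{enumerate}[(1)]
\item The elements of $I$ of degree at most $C\sqrt c$ generate a left ideal of rank $\rk A$.
\item If $\Ext^1_A(N,A)=0$ for every negligible module $N$, then the terms of the minimal projective resolution of $I$ are generated in degrees at most $Cc$.
\item If $c_2(N)=c_3(N)=0$ for every negligible module $N$, then $c_3(Y)\leq Cc^{3/2}$.
\end{enumerate}
\end{theorem}

The three assertions are used one after another. From (1) we deduce the hypothesis of (2). From (2) we deduce that negligible modules have GK dimension at most one. If $d\geq5$, this gives the hypothesis of (3). We then exhibit cyclic modules for which $c_2$ grows like $j$ and $c_3$ grows like $j^2$, contradicting (3).

The proof of Theorem \ref{estimates} is modelled on the Castelnuovo function of a set of points in the plane \cite{GP}, which De Naeghel and Van den Bergh \cite{DV} used for connected regular algebras. There a resolution is cut according to the degrees of its generators. For a quiver this is not enough, since the projective modules have different slopes and are not known to be semistable. We cut along Harder--Narasimhan filtrations instead, and we control the resulting error by playing a complex against its dual.

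\subsection{Example: a Hilbert series with a pole of order five}\label{example}

Theorem \ref{main} cannot be read off from the shape of the Hilbert series. Consider the quiver with vertex set $\ZZ/4\sqcup\{\infty\}$ and the following arrows: two arrows $i\to i+1$ of degree $1$ for each $i\in\ZZ/4$, one arrow $\infty\to0$ of degree $1$, and one arrow $1\to\infty$ of degree $2$. Let $N(t)$ be its weighted adjacency matrix. By \cite[Theorem 1.3(1)]{RR2}, a $3$-Calabi--Yau algebra of Gorenstein parameter $4$ on this quiver would have matrix Hilbert series $q(t)^{-1}$, where
\[
q(t)=1-N(t)+t^4N(t^{-1})^{T}-t^4 .
\]

Let $\Sigma$ be the $4\times4$ permutation matrix with $\Sigma_{i,i+1}=1$, let $\mathbf e_i$ be the standard column vectors, and put $z=t\Sigma$. Then
\[
q(t)=\begin{pmatrix}(1-z)^2(1-z^2)&-t^2(1-z)\mathbf e_1\\ -t\,\mathbf e_0^T(1-z)&1-t^4\end{pmatrix}.
\]
The upper left block comes from the $\ZZ/4$-covering of the Heisenberg algebra. Put $g=(1-z)^{-1}(1-z^2)^{-1}$. Since $\mathbf e_0^T(1-z^2)^{-1}\mathbf e_1=0$, block inversion gives
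\[
q(t)^{-1}=\begin{pmatrix}(1-z)^{-1}g&0\\0&0\end{pmatrix}
+\frac1{1-t^4}\begin{pmatrix}t^3\,g\,\mathbf e_1\mathbf e_0^T\,g&t^2g\,\mathbf e_1\\ t\,\mathbf e_0^Tg&1\end{pmatrix}.
\]
All coefficients are nonnegative integers and all poles are roots of unity, but the pole at $t=1$ has order five. By Theorem \ref{main}, no noetherian twisted $3$-Calabi--Yau algebra has this Hilbert series.

\subsection{Question: the noetherian hypothesis}

We do not prove the three dimensional case of the Gaddis--Rogalski conjecture without the noetherian hypothesis. That hypothesis is used in an essential way in Sections \ref{sec:ideals} and \ref{sec:proof}.

\begin{question}
Does Theorem \ref{main} remain true if ``noetherian'' is weakened to ``of finite GK dimension''?
\end{question}

\subsection{Organization of the paper}

Section \ref{sec:duality} collects the consequences of the Calabi--Yau property for duality and Hilbert series. Section \ref{sec:ideals} gives a criterion for an ideal to be a direct factor and applies it to torsion-free modules. Section \ref{sec:HN} studies Harder--Narasimhan filtrations of projective modules. Section \ref{sec:estimates} proves Theorem \ref{estimates}. Section \ref{sec:proof} proves Theorem \ref{main} and its corollaries.

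\subsection{Notations and Conventions}

From now on $A$ is a left and right noetherian graded twisted $3$-Calabi--Yau algebra. Its blocks have the same properties, so we assume that $A$ is indecomposable.

Unless we say otherwise, modules are finitely generated graded left modules, and submodules and ideals are graded. The algebra $A^{\mathrm{op}}$ satisfies the same assumptions, so every statement has a right version. We put $M(j)_n=M_{n+j}$ and write $\tuD$ for the graded $\kk$-dual. The spaces $\Hom$ and $\Ext$ include maps of all degrees.

Let $P_1,\dots,P_p$ be the indecomposable summands of $A$ up to isomorphism. Every projective module is a direct sum of shifts of these. We set
\[
\omega:=U^{-1},\qquad \sfE^iM:=\Ext^i_A(M,\omega),\qquad M^\vee:=\sfE^0M .
\]
The bimodules $U$ and $\omega$ are finitely generated projective generators on both sides.

\section{Duality and Hilbert series}\label{sec:duality}

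This section records standard facts in the form in which we need them. Compare \cite{ATV2,RR1,RR2}.

\subsection{Finite dimensional modules}

The bimodule $A$ has projective dimension $3$, so $A$ has global dimension at most $3$. Let $N$ be a finite dimensional module and $M$ an arbitrary module. Since $\Hom_\kk(N,M)=M\otimes_\kk\tuD N$ and $A$ is perfect over $A^{\mre}$, there is a natural isomorphism
\begin{equation}\label{CY}
\RHom_A(N,M)\cong\RHom_{A^{\mre}}(A,M\otimes_\kk\tuD N)\cong \tuD N\lotimes_AU\lotimes_AM[-3].
\end{equation}
This is also valid for ungraded modules. In particular, $\sfE^iN=0$ for $i\neq3$, and $\sfE^3N\cong\tuD N$.

\begin{lemma}\label{depth}
For a module $M$ the following assertions hold.
\begin{enumerate}[(1)]
\item $\pd M\leq2$ if and only if $M$ has no nonzero finite dimensional submodule. If $\pd M\leq1$, then $\Ext^1_A(N,M)=0$ for all finite dimensional $N$.
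\item $\sfE^3M$ is finite dimensional.
\item $M$ is reflexive if and only if it is the kernel of a map between projective modules, if and only if $\pd M\leq1$ and $\sfE^1M$ is finite dimensional.
\item $\sfE^0\sfE^2M=\sfE^1\sfE^2M=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{CY} we have $\Ext^i_A(N,M)\cong\Tor^A_{3-i}(\tuD N\otimes_AU,M)$. As $N$ runs through the simple modules, $\tuD N\otimes_AU$ runs through the simple right modules.

(2) Let $M'$ be the largest finite dimensional submodule of $M$. By (1), $\sfE^3M\cong\sfE^3M'\cong\tuD M'$.

(3) A dual module is the kernel of a map between projective modules. Such a kernel satisfies the third condition by (2). Assume the third condition and take a projective resolution $0\to F_1\to F_0\to M\to0$. Dualize the exact sequence
\[
0\to M^\vee\to F_0^\vee\to F_1^\vee\to\sfE^1M\to0 .
\]
Since $\sfE^i\sfE^1M=0$ for $i\leq2$, we obtain $M\cong M^{\vee\vee}$.

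(4) We have $\sfE^2M\cong\sfE^2(M/M')$, so we may assume that $M$ has a projective resolution $0\to F_2\to F_1\to F_0$. Let $V$ be the image of $F_1^\vee\to F_2^\vee$. It is a quotient of the cokernel of $F_0^\vee\to F_1^\vee$, and the dual of that cokernel is $F_2$. Hence we have maps $F_2\to V^\vee\hookrightarrow F_2$ whose composition is the identity. The first map is therefore bijective. Its kernel and cokernel are $\sfE^0\sfE^2M$ and $\sfE^1\sfE^2M$.
\end{proof}

\subsection{Hilbert series}\label{Hilbert}

The Grothendieck group $K$ of modules is free over $\ZZ[t^{\pm1}]$ on the classes of the $P_i$. The classes of the simple tops of the $P_i$ are given by a matrix $q(t)$ over $\ZZ[t]$. Its inverse is the graded Cartan matrix, which has entries in $\ZZ[[t]]$. Hence $\det q(0)=\pm1$, the simple modules span $K\otimes\QQ(t)$, and $(\det q)H_M\in\ZZ[t^{\pm1}]$ for all $M$.

A noetherian graded algebra has subexponential growth \cite[Theorem 1.2]{SZ}. It follows, by \cite[Lemma 2.7]{RR2}, that the nonzero poles of $H_M$ are roots of unity, that $\GK M$ is the order of the pole at $1$, and that the leading coefficient in powers of $1-t$ is positive for $M\neq0$. No pole on the unit circle has larger order, because $H_M$ has nonnegative coefficients. Thus there is an integer $a\geq1$ such that
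\[
(1-t^a)^dH_M(t)\in\ZZ[t^{\pm1}]
\]
for all left and right modules $M$.

We note three consequences. First, $\dim M_n$ agrees for large $n$ with a quasi-polynomial $p_M(n)$ of period $a$. Second, the coefficients $c_i$ in \eqref{Z} are additive on exact sequences, and each takes rational values with bounded denominator. Third,
\begin{equation}\label{shift}
Z_{M(j)}(\eps)=e^{j\eps}Z_M(\eps).
\end{equation}

\begin{lemma}\label{functional}
The integer $d$ is odd. For every module $M$ we have
\[
\sum_i(-1)^iH_{\sfE^iM}(t)=-H_M(t^{-1}),\qquad \sum_i(-1)^iZ_{\sfE^iM}(\eps)=Z_M(-\eps).
\]
\end{lemma}

\begin{proof}
Both sides of the first formula are additive in $M$, and both are multiplied by $t$ when $M$ is replaced by $M(1)$. They agree on simple modules by \eqref{CY}, so they agree on $K$.

For $M=A$ we obtain $Z_\omega(\eps)=(-1)^{d+1}Z_A(-\eps)$. The constant terms of $Z_A$ and $Z_\omega$ are then both nonzero, hence both positive. So $d$ is odd, and the second formula follows from the first.
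\end{proof}

\section{Invariant ideals and torsion-free modules}\label{sec:ideals}

In this section we show that the rank behaves as it does over a domain. The key is Proposition \ref{split}, which will be used again in Section \ref{sec:proof}.

\subsection{A symmetry}

For an ideal $I$ there is a unique ideal $\nu(I)$ with $UI=\nu(I)U$. It is isomorphic to $U\otimes_AI\otimes_A\omega$. Hence $\nu$ is an automorphism of the lattice of ideals which preserves products and GK dimension. We call $I$ \emph{invariant} if $\nu(I)=I$.

The proof of the next lemma is the left-right symmetry of local cohomology, due to Van den Bergh \cite[Section 4]{VdB} in the connected case.

\begin{lemma}\label{symmetry}
Let $I$ be an invariant ideal. Then $\Ext^i_A(A/I,A)\cdot I=0$ for all $i$. The left and right annihilators of $I$ in $A$ coincide, and they form a reflexive module.
\end{lemma}

\begin{proof}
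Put $W:=\tuD\omega\cong\tuD A\otimes_AU$. By \eqref{CY}, the local cohomology functor $\varinjlim\RHom_A(A/A_{\geq n},-)$ is isomorphic to $W[-3]\lotimes_A-$. So there is a morphism $\theta:W[-3]\to A$ in the derived category of graded bimodules with the following property: $\theta\lotimes_AX$ is invertible for each bounded complex $X$ whose cohomology vanishes in large internal degrees. In the same way there is $\theta':W[-3]\to A$ such that $X\lotimes_A\theta'$ is invertible for such complexes of right modules.

Let $M=A/I$. It is perfect on both sides, so the cohomology of $W\lotimes_AM$ and of $M\lotimes_AW$ vanishes in large internal degrees. We obtain isomorphisms of complexes of bimodules
\[
W\lotimes_AM\;\cong\; W\lotimes_AM\lotimes_AW[-3]\;\cong\; M\lotimes_AW .
\]
Therefore $I$ annihilates the cohomology of $W\lotimes_AM$ from the left. The graded dual of this complex is $\RHom_A(M,\omega)$, so $\sfE^iM\cdot I=0$. Since $\Ext^i_A(M,A)\cong\sfE^iM\otimes_AU$ and $UI=IU$, the first assertion follows.

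For $i=0$ it says that the right annihilator of $I$ is contained in the left annihilator. The right version gives the other inclusion. Finally, the left annihilator is the kernel of a map from $A$ to a free module, so it is reflexive by Lemma \ref{depth}(3).
\end{proof}

\subsection{A splitting criterion}

\begin{proposition}\label{split}
Let $I\neq0$ be an invariant ideal which is reflexive as a left module. Assume that every homomorphism of left modules $I\to A$ has image in $I$. Then $I=A$.
\end{proposition}

\begin{proof}
Put $I^*=\Hom_A(I,A)$. A projective resolution of $I$ of length one shows that the cokernel of $I^*\otimes_AI\to\Hom_A(I,I)$ is $\Tor_1^A(\Ext^1_A(I,A),I)$. This is finite dimensional by Lemma \ref{depth}(3). Hence there is $n$ such that, for every $u\in A_{\geq n}$, right multiplication by $u$ on $I$ has the form
\begin{equation}\label{dualbasis}
x\mapsto\sum_i\phi_i(x)y_i\qquad(\phi_i\in I^*,\ y_i\in I).
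\end{equation}
As $\phi_i(x)\in I$, this gives $IA_{\geq n}\subset I^2$.

By Lemma \ref{symmetry}, the cokernel $\Ext^1_A(A/I,A)$ of $A\to I^*$ is annihilated by $I$ from the right. Thus for $\phi\in I^*$ and $y\in I$, the map $x\mapsto\phi(x)y$ is right multiplication by an element of $A$. If $y\in I^2$, it is therefore right multiplication by an element of $I$. Now let $u,u'\in A_{\geq n}$. Multiplying \eqref{dualbasis} by $u'$ and using $y_iu'\in I^2$, we see that $uu'$ acts on $I$ in the same way as an element of $I$. In other words,
\[
(A_{\geq n})^2\subset I+I',
\]
where $I'$ is the annihilator of $I$. So $I+I'$ has finite codimension.

By Lemma \ref{symmetry} we have $II'=I'I=0$. Hence $I\cap I'$ is annihilated by $I+I'$. It is finite dimensional, and so it is zero. Both $I$ and $I'$ have projective dimension at most one. By Lemma \ref{depth}(1), the inclusion $I\oplus I'\subset A$ splits, and its finite dimensional complement is zero. Thus $A=I\times I'$. Since $A$ is indecomposable, $I=A$.
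\end{proof}

\subsection{Torsion-free modules}

\begin{lemma}\label{pure}
The algebra $A$ is semiprime, and every nonzero left ideal has GK dimension $d$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the largest nilpotent graded ideal and let $I$ be its annihilator. Both ideals are invariant, $I$ is nonzero, and $I$ is reflexive by Lemma \ref{symmetry}. The image of a homomorphism $I\to A$ is annihilated by $\mathfrak n$, so it lies in $I$. Proposition \ref{split} gives $I=A$, that is, $\mathfrak n=0$. Passing to leading terms shows that $A$ has no nonzero nilpotent ungraded ideal either.

Let $d'$ be the least GK dimension of a nonzero left ideal, and let $T$ be the largest left ideal of GK dimension $d'$. It is an invariant ideal, and every homomorphism $T\to A$ has image in $T$. Let $T'$ be its annihilator. As a right module, $A/T'$ embeds in a finite sum of shifts of $T$, so its GK dimension is at most $d'$. The annihilator of $T'$ is a finitely generated right $A/T'$-module containing $T$, so it equals $T$. Thus $T$ is reflexive, and $T=A$ by Proposition \ref{split}.
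\end{proof}

We call a module \emph{torsion-free} if it has no nonzero torsion submodule.

\begin{lemma}\label{torsion}
The following assertions hold.
\begin{enumerate}[(1)]
\item $M$ is torsion if and only if $M^\vee=0$. It is torsion-free if and only if it embeds in a projective module.
\item $d\geq3$.
\item If $\sfE^0M=\sfE^1M=0$, then $M$ is negligible. In particular, $\sfE^2M$ is negligible for every $M$.
\item If $M$ is torsion-free, then $\sfE^1M$ is negligible, $c_0(M^\vee)=c_0(M)$ and $c_1(M^\vee)=-c_1(M)$.
\item For every $M$, we have $\rk M^\vee=\rk M$, and $\sfE^1M$ is torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in A_{\leq m}$ is a regular element, not necessarily homogeneous, then the image of $A_{\leq n+m}$ in $A/Au$ has dimension at most
\begin{equation}\label{regular}
\dim A_{\leq n+m}-\dim A_{\leq n}=O(n^{d-1}).
\end{equation}

(1) Over a semiprime noetherian ring, the kernel of $M\to M^{\vee\vee}$ consists of the elements annihilated by a regular element \cite[Chapter 7]{GW}. By \eqref{regular} this kernel has rank zero. Conversely, a module of rank zero has no nonzero map to a projective module, by Lemma \ref{pure}. So the kernel is the largest torsion submodule, and both claims follow.

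(2) Since $d$ is odd, it is enough to exclude $d=1$. The left ideal $A_{\geq1}$ is essential, because $A$ has no nonzero finite dimensional submodule. By Goldie's theorem it contains a regular element $u$. If $d=1$, then \eqref{regular} shows that $A/Au$ is a nonzero finite dimensional module. Its projective dimension is at most one, which contradicts \eqref{CY}.

(3) The module $M$ is torsion by (1). By (2), finite dimensional modules have $c_0=c_1=c_2=0$. So Lemma \ref{functional} gives $c_0(\sfE^2M)=0$ and $c_1(\sfE^2M)=-c_1(M)$. Torsion modules have $c_1\geq0$, hence $c_1(M)=0$. The last claim follows from Lemma \ref{depth}(4).

(4) Embed $M$ in a projective module $F$. Then $\sfE^iM\cong\sfE^{i+1}(F/M)$ is negligible for $i\geq1$. Now apply Lemma \ref{functional}.

(5) The dual of $M$ is the dual of its largest torsion-free quotient. So the first claim follows from (4), and the second from (3) and Lemma \ref{functional}.
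\end{proof}

\section{Harder--Narasimhan filtrations of projective modules}\label{sec:HN}

Our goal here is Proposition \ref{cancel}. It estimates the Hilbert series of a two-term complex of projective modules, with an error that depends only on the pieces which do not cancel.

\subsection{Positions}

For $x\in\RR$ we put
\[
\deg_xM:=c_1(M)+x\,c_0(M).
\]
A torsion-free module $G$ is \emph{semistable of position $x$} if $\deg_xG=0$ and $\deg_xG'\leq0$ for all submodules $G'$. Its quotients then have $\deg_x\geq0$. A nonzero such $G$ is \emph{stable} if $\deg_xG'<0$ whenever $0<\rk G'<\rk G$. The position is the negative of the usual slope. We choose this sign so that $G(-n)$ has position $x+n$.

The function $c_1$ is bounded above on the submodules of a torsion-free module $M$. Indeed, $M$ has a finite filtration with torsion-free factors in which every nonzero submodule has full rank, and for such a factor the claim holds because torsion modules have $c_1\geq0$. Moreover $c_0$ and $c_1$ take discrete values, and $A$ is noetherian. Hence the usual construction \cite[Section 1.6]{HL} applies.

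It gives a unique finite increasing filtration $M^{\leq x}$, the \emph{Harder--Narasimhan filtration}, such that $\gr_xM:=M^{\leq x}/M^{<x}$ is semistable of position $x$. We use the following standard properties.
\begin{itemize}
\item The filtration is preserved by homomorphisms of degree zero, and it is compatible with direct sums and shifts.
\item Quotients of $M^{\leq x}$ have $\deg_x\geq0$. The module $M/M^{\leq x}$ is torsion-free, and its submodules have $\deg_x\leq0$.
\item Each $\gr_xM$ has a finite filtration whose factors are stable of position $x$.
\end{itemize}
We call $x$ a \emph{position of $M$} if $\gr_xM\neq0$.

\begin{lemma}\label{dualHN}
Let $F$ be projective. There is a natural embedding $\gr_{-x}(F^\vee)\hookrightarrow(\gr_xF)^\vee$ with negligible cokernel.
\end{lemma}

\begin{proof}
We first show that if $G$ is semistable of position $x$, then $G^\vee$ is semistable of position $-x$. Lemma \ref{torsion}(4) gives $\deg_{-x}G^\vee=0$. Let $N\subset G^\vee$. By Lemma \ref{torsion}(5), the natural map $G\to N^\vee$ has torsion cokernel. Its image $G'$ is a quotient of $G$, so
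\[
0\leq\deg_xG'\leq\deg_xN^\vee=-\deg_{-x}N ,
\]
as required.

Now filter $F^\vee$ by the submodules $(F/F^{<x})^\vee$. There are exact sequences
\[
0\to(F/F^{\leq x})^\vee\to(F/F^{<x})^\vee\to(\gr_xF)^\vee\to\sfE^1(F/F^{\leq x}),
\]
whose last term is negligible by Lemma \ref{torsion}(4). So the factors of this filtration are semistable of position $-x$. By uniqueness, it is the Harder--Narasimhan filtration of $F^\vee$.
\end{proof}

\subsection{Two-term complexes}

Let $\phi:F_1\to F_0$ be a homomorphism of degree zero between projective modules. We write $k_x$ and $l_x$ for the ranks of the kernel and the cokernel of $\gr_x\phi$, and we put
\[
L_\phi(\eps):=\sum_x(l_x-k_x)e^{-x\eps}=\sum_x(\rk\gr_xF_0-\rk\gr_xF_1)e^{-x\eps}.
\]
By the definition of position, $L_\phi$ agrees with $Z_{F_0}-Z_{F_1}$ modulo $\eps^2$. So we may write
\[
Z_{F_0}(\eps)-Z_{F_1}(\eps)-L_\phi(\eps)=\delta_2(\phi)\eps^2+\delta_3(\phi)\eps^3+\cdots.
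\]

\begin{proposition}\label{cancel}
There is a constant $C$, depending only on $A$, for which the following assertions hold.
\begin{enumerate}[(1)]
\item $|\delta_2(\phi)|\leq C\sum_x(k_x+l_x)$.
\item If $c_2$ and $c_3$ vanish on negligible modules, then $|\delta_3(\phi)|\leq C\sum_x(1+|x|)(k_x+l_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a filtration with stable factors on each $\gr_xP_i$. Then every $\gr_xF$, with $F$ projective, has a filtration whose factors are shifts of finitely many stable modules. By \eqref{shift}, such a factor $S$ of position $x$ satisfies
\begin{equation}\label{stable}
Z_S(\eps)=e^{-x\eps}\bigl(\rk S+a_S\eps^2+b_S\eps^3+\cdots\bigr),
\end{equation}
where $(\rk S,a_S,b_S)$ lies in a fixed finite set.

The image of $\gr_x\phi$ is a quotient of one semistable module of position $x$ and a submodule of another, so it has $\deg_x=0$. Hence the kernel and the cokernel have $\deg_x=0$ too.

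The kernel inherits a filtration whose factors are submodules $S'\subset S$ of the stable factors of $\gr_xF_1$. Each has $\deg_xS'\leq0$ and the sum is zero, so each has $\deg_xS'=0$. By stability, either $S'=0$ or $S/S'$ is negligible. In the same way, the cokernel inherits a filtration by quotients of the stable factors of $\gr_xF_0$, and each of these quotients is either the whole factor or negligible. Summing over $x$, we find
\begin{equation}\label{effective}
Z_{F_0}-Z_{F_1}=\sum_{S\in\mathcal L}Z_S-\sum_{S\in\mathcal K}Z_S+Z_N .
\end{equation}
Here $N$ is a negligible module, and $\mathcal L$, $\mathcal K$ are lists of stable factors whose members of position $x$ have total rank $l_x$, $k_x$ respectively. Note that all negligible contributions have the same sign.

(2) follows at once from \eqref{stable} and \eqref{effective}.

(1) Since $c_2(N)\geq0$, the same two formulas give
\[
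\delta_2(\phi)\geq-C\sum_x(k_x+l_x).
\]
We apply this inequality to $\phi^\vee:F_0^\vee\to F_1^\vee$. By Lemma \ref{dualHN} and Lemma \ref{torsion}(5), the kernel and cokernel of $\gr_{-x}\phi^\vee$ have ranks $l_x$ and $k_x$. Thus $L_{\phi^\vee}(\eps)=-L_\phi(-\eps)$. Since $Z_{F^\vee}(\eps)=Z_F(-\eps)$, we get $\delta_2(\phi^\vee)=-\delta_2(\phi)$. This gives the opposite inequality.
\end{proof}

\section{Proof of Theorem \ref{estimates}}\label{sec:estimates}

Throughout this section, the constants implied by $O(\cdot)$ depend only on $A$ and $\beta$.

\subsection{Preparations}

Put $r=\rk A$. Fix an integer $b\geq1$ such that all positions of $A$ lie in $[-b,b]$. Fix an integer $m\geq1$ such that all values of $c_0$ and $c_1$, and all positions of projective modules, lie in $\frac1m\ZZ$.

By Lemma \ref{depth}(1) we have $\pd Y\leq2$. So $I$ has a minimal projective resolution
\[
0\to F_1\xrightarrow{\ \phi\ }F_0\to I\to0 .
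\]
We regard $F_1$ as a submodule of $F_0$. Both modules are generated in nonnegative degrees, so their positions are at least $-b$.

Let $I^x$ be the image of $F_0^{\leq x}$ in $I$. There is an exact sequence
\begin{equation}\label{cut}
0\to N^x\to F_0^{\leq x}/F_1^{\leq x}\to I^x\to0,\qquad N^x:=(F_1\cap F_0^{\leq x})/F_1^{\leq x}.
\end{equation}
We define
\[
R(x):=\rk F_0^{\leq x}-\rk F_1^{\leq x},\qquad \rho(x):=\rk I^x,\qquad \kappa(x):=\rk N^x=R(x)-\rho(x).
\]
These functions are nonnegative, vanish for $x<-b$, and are constant on each interval $[\frac im,\frac{i+1}m)$.

Our Castelnuovo function is
\[
s(x):=\deg_xA-\deg_xF_0^{\leq x}+\deg_xF_1^{\leq x}-\beta\qquad(x\geq-b).
\]
Since $\deg_xF^{\leq x}=\sum_{y\leq x}(x-y)\rk\gr_yF$, the function $s$ is continuous and piecewise linear, with right derivative $s'=r-R$. The value $s(-b)=\deg_{-b}A-\beta$ does not depend on $I$. For large $x$ we have $s(x)=\deg_xY-\beta=0$.

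Let $x_0$ be the least $x\geq b$ with $\rho(x)=r$. It lies in $\frac1m\ZZ$.

\begin{lemma}\label{positivity}
The following assertions hold.
\begin{enumerate}[(1)]
\item $s(x)\geq(x-b)(r-\rho(x))-\beta$ for all $x\geq-b$.
\item On $[x_0,\infty)$ we have $s\geq0$ and $s'=-\kappa$.
\item $\sum_x(k_x+l_x)=O(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N^x\subset F_1/F_1^{\leq x}$, we have $\deg_xN^x\leq0$. So \eqref{cut} gives
\begin{equation}\label{sformula}
s(x)=\deg_x(A/I^x)-\deg_xN^x-\beta\geq\deg_x(A/I^x)-\beta .
\end{equation}

(1) This follows from \eqref{sformula}, because $\deg_b(A/I^x)\geq0$ and $\rk(A/I^x)=r-\rho(x)$.

(2) For $x\geq x_0$ the module $A/I^x$ is torsion and surjects onto $Y$. Hence $\deg_x(A/I^x)\geq\beta$. Also $s'=\rho-R=-\kappa$.

(3) The kernel of $\gr_x\phi$ is $(F_1^{\leq x}\cap F_0^{<x})/F_1^{<x}$. For $x\in\frac1m\ZZ$ it is a submodule of $N^{x-1/m}$, so
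\begin{equation}\label{kernel}
k_x\leq\kappa(x-\tfrac1m).
\end{equation}
Therefore
\[
\sum_xk_x\leq m\int_{-b}^\infty\kappa=m\int_{-b}^\infty\bigl(-s'+(r-\rho)\bigr)\leq m\bigl(s(-b)+r(x_0+b)\bigr).
\]
Finally, $\sum_xl_x=r+\sum_xk_x$.
\end{proof}

For $b\leq x<x_0$ we have $r-\rho(x)\geq1/m$. So (1) and (2) show that $s(x)\geq0$ for all $x\geq b+m\beta$. On the fixed interval $[-b,b+m\beta]$, the function $s$ is bounded below by (1), and it is bounded above because $s'\leq r$. Hence, for every $y\geq-b$,
\begin{equation}\label{lower}
\int_{-b}^ys(x)\,dx\geq-O(1)\qquad\text{and}\qquad\int_{-b}^\infty xs(x)\,dx\geq-O(1).
\end{equation}

\subsection{The moments of $s$}

The jump of $R$ at $x$ is $l_x-k_x$. Integrating by parts twice, we get for $\eps>0$
\[
L_\phi(\eps)=\eps\int_{-b}^\infty R(x)e^{-x\eps}dx=\bigl(r+s(-b)\eps\bigr)e^{b\eps}-\eps^2\int_{-b}^\infty s(x)e^{-x\eps}dx .
\]
Since $Z_Y=Z_A-Z_{F_0}+Z_{F_1}$, it follows that
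\begin{align}
c_2(Y)&=\int_{-b}^\infty s(x)\,dx-\delta_2(\phi)+O(1),\label{second}\\
c_3(Y)&=-\int_{-b}^\infty xs(x)\,dx-\delta_3(\phi)+O(1).\label{third}
\end{align}

Let $x_1$ be the least element of $\frac1m\ZZ$ such that $x_1\geq x_0$ and $s(x_1)=0$.

\begin{lemma}\label{range}
We have $x_0=O(\sqrt c)$ and $x_1=O(c)$. Moreover, $\kappa(x_1)=0$, and $k_x=l_x=0$ for all $x>x_1$.
\end{lemma}

\begin{proof}
By \eqref{second}, Proposition \ref{cancel}(1) and Lemma \ref{positivity}(3),
\[
\int_{-b}^\infty s(x)\,dx=c_2(Y)+O(x_0).
\]
By Lemma \ref{positivity}(1) and (2), the left hand side is at least $(x_0-b)^2/2m-O(x_0)$. Thus $x_0=O(\sqrt c)$, and \eqref{lower} then gives $\int_{x_0}^\infty s=O(c)$.

On $[x_0,\infty)$ the function $s$ is nonnegative and nonincreasing. Its values on $\frac1m\ZZ$ lie in $\frac1{m^2}\ZZ$. So $s\geq1/m^2$ on $[x_0,x_1-\frac1m]$, and $x_1=O(c)$.

On $[x_1,\infty)$ we have $s=0$, so $\kappa=0$ and $R=r$. For $x>x_1$, we get $k_x=0$ from \eqref{kernel}, and $l_x=k_x$ because $R$ does not jump at $x$.
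\end{proof}

\subsection{Proof of (1) of Theorem \ref{estimates}}

An indecomposable projective module generated in degree $n$ has all its positions in $[n-b,n+b]$. So $F_0^{\leq x_0}$ lies in the sum of the summands of $F_0$ generated in degrees at most $x_0+b$. Its image has rank $r$, and $x_0+b=O(\sqrt c)$. \qed

\subsection{Proof of (2) of Theorem \ref{estimates}}

Put $x=x_1$. The module $N^x$ is torsion-free of rank zero, so it vanishes. We obtain an exact sequence
\[
0\to F_1/F_1^{\leq x}\to F_0/F_0^{\leq x}\to I/I^x\to0 .
\]
By \eqref{sformula} we have $c_1(A/I^x)=\beta$, so $I/I^x$ is negligible.

Suppose that $F_1$ has an indecomposable summand $P$ generated in a degree larger than $x+b$. Then $P^{\leq x}=0$, so the projection $F_1\to P$ factors through $F_1/F_1^{\leq x}$. By hypothesis $\Ext^1_A(I/I^x,P)=0$, so the projection extends to $F_0$. This contradicts the minimality of the resolution.

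Hence $F_1$ is generated in degrees at most $x+b$, and its positions are at most $x+2b$. Since $l_y=0$ for $y>x$, the positions of $F_0$ are also at most $x+2b$. Thus $F_0$ is generated in degrees at most $x+3b=O(c)$. \qed

\subsection{Proof of (3) of Theorem \ref{estimates}}

By Proposition \ref{cancel}(2), Lemma \ref{positivity}(3) and Lemma \ref{range}, we have $|\delta_3(\phi)|=O(x_0x_1)=O(c^{3/2})$. The assertion now follows from \eqref{lower} and \eqref{third}. \qed

\section{Proof of the main theorem}\label{sec:proof}

We now verify the hypotheses of (2) and (3) of Theorem \ref{estimates} in turn.

\subsection{Negligible modules have grade at least two}

\begin{proposition}\label{grade}
If $M$ is negligible, then $\sfE^0M=\sfE^1M=0$.
\end{proposition}

\begin{proof}
Let $\cD$ be the class of negligible modules $T$ which have no nonzero finite dimensional submodule and for which $\sfE^2T$ is finite dimensional. It is closed under shifts and extensions, and under the functors $U\otimes_A-$ and $\omega\otimes_A-$. By Lemma \ref{depth}(2) it is also closed under submodules.

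We first observe that
\begin{equation}\label{E1}
\text{$\sfE^1N$ is negligible whenever $N$ is negligible.}
\end{equation}
This follows from Lemma \ref{functional}, since $\sfE^0N=0$ while $\sfE^2N$ and $\sfE^3N$ are negligible. For $T\in\cD$ the same lemma gives $c_2(\sfE^1T)=-c_2(T)$. Both numbers are nonnegative, so $c_2(T)=0$.

\emph{Step 1. Among the left ideals $I$ with $A/I\in\cD$ there is a least one, and it is nonzero.}

The family of these left ideals contains $A$ and is closed under finite intersections. Its members are reflexive by Lemma \ref{depth}(1) and (3). We apply Theorem \ref{estimates}(1) with $\beta=0$ and $c=1$. It gives an integer $n$ such that $I_{\leq n}$ generates a left ideal of rank $\rk A$, for every member $I$.

Choose a member $I$ with $\dim I_{\leq n}$ minimal, and put $L=AI_{\leq n}$. By minimality, every member $I'$ contains $L$. Since $I'/L$ is torsion, $I'^\vee$ is a submodule of the noetherian module $L^\vee$. Choose a member $J$ for which $J^\vee$ is maximal. A member contained in $J$ has the same dual as $J$, so it equals $J$ by reflexivity. Thus $J$ is the least member, and $J\supset L\neq0$.

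\emph{Step 2. $\cD=\{0\}$.}

The kernel of any homogeneous map from $A$ to a module in $\cD$ contains $J$. Hence $J$ is the annihilator of the class $\cD$, and in particular it is an ideal. Since $U/UJ$ and $\omega/\omega J$ belong to $\cD$, we have $JU\subset UJ$ and $J\omega\subset\omega J$. So $J$ is invariant.

If $J'$ is the kernel of a homogeneous map $J\to A/J$, then $A/J'\in\cD$, and so $J'=J$. Thus every homomorphism $J\to A$ has image in $J$. Proposition \ref{split} gives $J=A$, which means that $\cD=\{0\}$.

\emph{Step 3.}

Let $M$ be negligible and let $F_1\to F_0$ be a projective presentation of $M$. We have $M^\vee=0$, so the cokernel of $F_0^\vee\to F_1^\vee$ has projective dimension at most one. This cokernel contains $\sfE^1M$. By Lemma \ref{depth}(1) and (2), the module $\sfE^1M$ has no nonzero finite dimensional submodule, and $\sfE^2\sfE^1M$ is finite dimensional. It is negligible by \eqref{E1}. So it vanishes by the right version of Step 2.
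\end{proof}

\subsection{Negligible modules have bounded Hilbert function}

\begin{proposition}\label{bounded}
If $M$ is negligible, then $\GK M\leq1$.
\end{proposition}

\begin{proof}
Let $M\supset M^1\supset M^2\supset\cdots$ be a chain of submodules. Since $\sfE^1M^i=0$ by Proposition \ref{grade}, the modules $\sfE^2(M/M^i)$ form an ascending chain of submodules of $\sfE^2M$. This chain stabilizes. By Lemma \ref{functional} and Proposition \ref{grade},
\[
H_{\sfE^2(M/M^i)}(t)+H_{M/M^i}(t^{-1})\in\ZZ[t^{\pm1}].
\]
So $M^i/M^{i+1}$ is finite dimensional for large $i$.

As $M$ is also noetherian, it has finite length modulo finite dimensional modules. It is therefore enough to treat an infinite dimensional negligible module $S$ whose nonzero submodules all have finite codimension.

Let $j$ be such that $S_j\neq0$, and let $Y$ be the image of a nonzero map $A\to S(j)$ of degree zero. Then $p_Y(n)=p_S(n+j)$. By \eqref{shift} we have $c_1(Y)=0$ and $c_2(Y)=c_2(S)$, independently of $j$. Theorem \ref{estimates}(2) applies, thanks to Proposition \ref{grade}. So the minimal projective resolution of $Y$ is generated in degrees bounded independently of $j$.

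It follows that there is an integer $n_0$, independent of $j$, such that $\dim Y_n=p_Y(n)$ for $n\geq n_0$. Hence
\[
p_S(n+j)\leq\dim A_n\qquad(n_0\leq n<n_0+a).
\]
This holds for infinitely many $j$, so $p_S$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{functional} and Lemma \ref{torsion}(2), $d$ is odd and at least $3$. Suppose that $d\geq5$. By Proposition \ref{bounded}, $c_2$ and $c_3$ then vanish on negligible modules.

First we produce a torsion module with $c_1>0$. Let $V\subset A_{\geq1}$ be a nonzero left ideal of minimal rank. Since $A$ is semiprime, there is a homogeneous element $v\in V$, of degree $n\geq1$, with $Vv\neq0$. The image of the right multiplication $v:V(-n)\to V$ has the same rank as $V$. So the kernel has rank zero and vanishes by Lemma \ref{pure}. By \eqref{shift}, the cokernel is torsion with $c_1=n\rk V>0$.

Choose a torsion module $X$ such that $\beta:=c_1(X)$ is positive and as small as possible. Factoring out its largest negligible submodule, we may assume that every nonzero submodule of $X$ has $c_1=\beta$.

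For each $j>0$ with $X_j\neq0$, let $Y^j$ be the image of a nonzero map $A\to X(j)$ of degree zero. It has no nonzero finite dimensional submodule, and $X(j)/Y^j$ is negligible. Hence $Z_{Y^j}\equiv e^{j\eps}Z_X$ modulo $\eps^4$. This gives
\[
c_1(Y^j)=\beta,\qquad c_2(Y^j)=\beta j+O(1),\qquad c_3(Y^j)=\tfrac12\beta j^2+O(j).
\]
On the other hand, Theorem \ref{estimates}(3) gives $c_3(Y^j)\leq O(j^{3/2})$. Since $X_j\neq0$ for infinitely many $j$, this is a contradiction. Thus $d=3$. \qed

\subsection{Proof of Corollary \ref{CM}}

We may work in one block. Since $d=3$, the torsion modules are those of GK dimension at most $2$, and the negligible modules are those of GK dimension at most $1$.

(1) By Lemma \ref{torsion}(1), $j(M)\geq1$ if and only if $M$ is torsion. By Lemma \ref{torsion}(3) and Proposition \ref{grade}, $j(M)\geq2$ if and only if $M$ is negligible. By \eqref{CY}, Lemma \ref{depth}(2) and Lemma \ref{functional}, $j(M)=3$ if and only if $M$ is finite dimensional.

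(2) By Lemma \ref{depth}(2) and Lemma \ref{torsion}(3) and (5), we have $\GK\Ext^i_A(M,A)\leq3-i$ for $0\leq i\leq 3$. Now apply (1) to the submodules of $\Ext^i_A(M,A)$. \qed

\subsection{Proof of Corollary \ref{Coxeter}}

Let $\nu_2$ be the Nakayama functor of the bounded derived category of $B$, shifted by $[-2]$. The $3$-preprojective algebra $\Pi=\bigoplus_{n\geq0}\nu_2^{-n}(B)$ is a graded $3$-Calabi--Yau algebra \cite{HIO,Keller}. By Theorem \ref{main} and Section \ref{Hilbert}, $\dim\Pi_n$ is eventually a quasi-polynomial of degree exactly $2$.

Let $\Phi$ be the action of $\nu_2$ on dimension vectors. It is the Coxeter matrix up to sign. The dimension vectors of the indecomposable projective $B$-modules form a basis. Their images under $\Phi^{-n}$ are the dimension vectors of the indecomposable summands of $\Pi_n$. Hence $\|\Phi^{-n}\|$ is $O(n^2)$ but not $O(n)$.

So the invertible integer matrix $\Phi^{-1}$ has no eigenvalue outside the closed unit disc. By Kronecker's theorem its eigenvalues are roots of unity. The growth rate then shows that its largest Jordan block has size three. \qed

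\end{document}
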